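\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cc}{\mathbf C}
\newcommand{\rr}{\mathbf R}
\newcommand{\db}{\overline\partial}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\var}{\varphi}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}

\title[$\db$ at and below $C^{1,1}$]{Regularity of $\db$-solution operators\\ at and below $C^{1,1}$ smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

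\begin{abstract}
Let $0<\alpha\le1$. We show that the H\"older--Zygmund $1/2$-estimate for $\db$ holds on all bounded strongly $\cc$-linearly convex $C^{1,\alpha}$ domains in $\cc^n$, $n\ge2$, if and only if $\alpha=1$ or $n=2$. For $\alpha=1$ it holds on every strongly pseudoconvex domain. For $n\ge3$ the loss is comparable to $n(1-\alpha)$ derivatives. In $L^2$-Sobolev spaces of any order, the full gain of $1/2$ persists for $C^1$ boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is a bounded domain in $\cc^n$ with $n\ge2$. Suppose that it has a defining function $r$ of class $C^{1,\alpha}$, where $0\le\alpha\le1$ and $C^{1,0}$ means $C^1$. Write $r_\zeta=(\pd r/\pd\zeta_j)_j$. The domain is called \emph{strongly $\cc$-linearly convex} when
\begin{equation}\label{slc}
|r_\zeta\cdot(\zeta-z)|\ge c|\zeta-z|^2,\qquad \zeta\in\pd D,\ z\in\ov D.
\end{equation}
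We call it \emph{strongly pseudoconvex of class $C^{1,\alpha}$} when $r$ can be chosen so that $r-c|z|^2$ is plurisubharmonic near $\ov D$ for some $c>0$. A convex domain, smooth or not, is \emph{strongly convex} when $\RE\ell(p-z)\ge c|p-z|^2$ on $D$ for every $p\in\pd D$ and every unit complex covector $\ell$ with $\RE\ell(p-\cdot)\ge0$ on $D$.

For $s\in\rr$, let $\Lambda^s$ and $W^s$ be the restrictions to $D$ of the H\"older--Zygmund space $B^s_{\infty\infty}$ and the Sobolev space $B^s_{22}$. Note that $L^\infty\subset\Lambda^0$.

Gong and Lanzani \cite[Theorem 1.2]{GL} constructed homotopy operators $\Lambda^s\to\Lambda^{s+1/2}$, $s>1$, on strongly $\cc$-linearly convex $C^{1,1}$ domains. Yao \cite{Y} extended this to all $s\in\rr$, to $L^p$-Sobolev spaces, and to $C^{1,1}$ domains that become strongly $\cc$-linearly convex in local holomorphic coordinates. Both proofs need holomorphic support functions and two bounded derivatives of $r$. Our first theorem needs neither. Put
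\[
\beta=\frac{(2n-1+\alpha)(1-\alpha)}{4(1+\alpha)},\qquad
\beta_*=\frac{(n-2)(1-\alpha)}{4(1+\alpha)}.
\]

\begin{thm}\label{A}
Let $D$ be strongly pseudoconvex or strongly $\cc$-linearly convex, of class $C^{1,\alpha}$ with $0\le\alpha\le1$. There are linear operators $H_0,\dots,H_n$, defined on forms with coefficients in $\bigcup_s\Lambda^s$, such that for $\var$ of type $(0,q)$
\begin{gather}
\var=\db H_q\var+H_{q+1}\db\var,\qquad 1\le q\le n,\label{htf}\\
\var=H_0\var+H_1\db\var,\qquad q=0.\nonumber
\end{gather}
Here $H_{n+1}=0$ and $H_0\var$ is holomorphic. For every $s\in\rr$ and $q\ge1$, the maps
\begin{align*}
H_q&:\Lambda^s\to\Lambda^{s+1/2-\beta},& H_q&:W^s\to W^{s+1/2},\\
H_0&:\Lambda^s\to\Lambda^{s-\beta},& H_0&:W^s\to W^s
\end{align*}
are bounded. In particular, the H\"older--Zygmund gain is $1/2$ on every strongly pseudoconvex $C^{1,1}$ domain.
\end{thm}

In degree $n-1$ the loss $\beta$ can be removed.

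\begin{thm}\label{B}
Assume one of the following:
\begin{itemize}
\item[(a)] $D$ is strongly $\cc$-linearly convex of class $C^{1,\alpha}$ for some $\alpha>0$;
\item[(b)] $D$ is strongly convex, with no smoothness assumed.
\end{itemize}
Given $s_0\in\rr$, there are linear operators $H_{n-1},H_n$ that satisfy \eqref{htf} for $q=n-1,n$ and are bounded from $\Lambda^s$ to $\Lambda^{s+1/2}$ for all $s>s_0$.
\end{thm}

In degree one and dimension at least three it cannot be removed.

\begin{thm}\label{C}
Let $n\ge3$, and let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a bounded strongly convex Reinhardt domain $D$, whose defining function has a gradient with modulus of continuity $O(\omega)$, with the following property. For each $s>0$, some $\db$-closed $(0,1)$-form $\var\in\Lambda^s$ has no solution of $\db u=\var$ in $\Lambda^{s+1/2}$.

If $\omega(t)=t^\alpha$ with $0<\alpha<1$, then moreover, for $s,t>0$:
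\begin{itemize}
\item[(i)] this $\var$ has no solution in $\Lambda^t$ if $t>s+\frac12-\frac12\beta_*$, and no bounded solution if $s+\frac12-\frac12\beta_*<0$;
\item[(ii)] there is no bounded linear solution operator from the closed $(0,1)$-forms in $\Lambda^s$ to $\Lambda^t$ if $t>s+\frac12-\beta_*$.
\end{itemize}
\end{thm}

Together, the three theorems settle how much smoothness the estimate of \cite{GL} requires on the H\"older scale.

\begin{cor}
Let $0<\alpha\le1$. Homotopy operators $H_q:\Lambda^s\to\Lambda^{s+1/2}$, for $1\le q\le n$ and $s>1$, exist on every bounded strongly $\cc$-linearly convex $C^{1,\alpha}$ domain in $\cc^n$ if and only if $\alpha=1$ or $n=2$.
\end{cor}

For $n\ge3$ we have $\beta_*\le\beta\le6\beta_*$, so the loss for linear operators is determined up to an absolute factor. We do not determine its exact value. We also leave open the $1/2$-estimate in degrees $2\le q\le n-2$ when $\alpha<1$, and the case $\alpha=0$ of Theorem~\ref{B}(a). Unlike \cite{Y}, we do not treat $L^p$-Sobolev spaces with $p\ne2$.

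Even for $\alpha=1$, Theorem~\ref{A} covers more domains than \cite{GL,Y}. A $C^{1,1}$ domain is strongly pseudoconvex as soon as its Levi form has a positive lower bound almost everywhere on $\pd D$: one patches local graph functions and exponentiates, as in the $C^2$ case. This includes the domains of \cite{Y}. On the other hand, for small $\tau>0$ the $C^{1,1}$ function
\[
r=-\IM z_2+|z|^2+2\RE\bigl(z_1^2e^{i\tau\log|z_1|}\bigr)
\]
is strictly plurisubharmonic. Along a curve $z_2=az_1^2+O(z_1^3)$ it equals
\[
|z_1|^2+\RE\bigl(z_1^2(2e^{i\tau\log|z_1|}+ia)\bigr)+O(|z_1|^3),
\]
which is negative at points arbitrarily near $0$. So every smooth complex curve through $0$ enters $\{r<0\}$, and no coordinates make this boundary $\cc$-linearly convex.

Theorem~\ref{A} applies to the $C^{1,\alpha}$ examples of \cite[Section 4]{GL}. Theorem~\ref{B} gives the estimate $L^\infty\to\Lambda^{1/2}$ on finite intersections of strongly convex domains in $\cc^2$, a special case of a question recorded in \cite{Y}. By Theorem~\ref{C}(i), sup-norm estimates fail on a strongly convex $C^{1,\alpha}$ domain whenever $n\ge7$ and $0<\alpha<(n-6)/(n+2)$.

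We close with earlier work and the sources of our methods. The $1/2$-estimate goes back to Henkin--Romanov \cite{HR}, and Gong \cite{G} proved it for $s>1$ on strongly pseudoconvex $C^2$ domains. For $L^2$-Sobolev estimates of low order on nonsmooth domains see \cite{MS,St,Ha}. Dufresnoy \cite{Duf} obtained smooth solutions by applying $L^2$ estimates on shrinking neighborhoods, and Chaumat--Chollet \cite{CC} obtained H\"older estimates with loss on convex compact sets. We also use shrinking neighborhoods. We localize on them with the weight argument of Berndtsson--Charpentier \cite{BC}; compare Delin \cite{De}. The commutator $[\db,E]$ was introduced by Peters \cite{P} and is used here as in \cite{G,Y}. Section~\ref{S5} follows Sibony's strategy \cite{Si} of obstructing holomorphic corrections; see also \cite{Du}. Its light cone geometry was suggested by the unboundedness of Bergman projections on tubes over cones \cite{BB}.

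\section{Weights on pseudoconvex neighborhoods}\label{S2}

We take $r\in C^{1,\alpha}(\cc^n)$ positive off $\ov D$ and constant near infinity. Put
\[
\delta(z)=\dist(z,\pd D),\quad d(z)=\dist(z,D),\quad U_t=\{r<t\},\quad \varrho=\e+|r|.
\]
Here $\e>0$ is a small parameter, on which no constant will depend. We write $\pd u(v)=\sum u_{z_j}v_j$ and $\LL u(v)=\sum u_{z_j\bar z_k}v_j\bar v_k$. For $p\in\pd D$, let $\nu_p$ be the outer unit normal and $\ell_p(v)=r_p\cdot v/|r_p|$, so that $\ell_p(\nu_p)=1$.

\begin{lemma}\label{sector}
Let $D$ be strongly $\cc$-linearly convex of class $C^1$. There is $c_0>0$ with the following property. If $p\in\pd D$, $z\in\ov D$, $|e-1|\le\frac12$ and $t>0$ is small, then $x=\ell_p(p-z)+te$ satisfies
\[
|x|\gtrsim t+\delta(z)+|z-p|^2,\qquad\text{and}\qquad |\arg x|\le2\pi/3\ \text{ if }|z-p|\le c_0.
\]
\end{lemma}

\begin{proof}
Put $y=\ell_p(p-z)$. The complex tangent hyperplane at $p$ misses $D$, so $|y|\ge\delta(z)$. Also $|y|\gtrsim|z-p|^2$ by \eqref{slc}. This settles the case $|z-p|>c_0$.

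Let $|z-p|\le c_0$. If $\RE y<-|y|/2$ and $c_0$ is small, then $r$ decreases from $z$ to $z+y\nu_p$. The latter point would lie both in $D$ and in the hyperplane, which is impossible. Hence $y=0$ or $|\arg y|\le2\pi/3$. Since $|\arg e|\le\pi/6$, we get $|\arg x|\le2\pi/3$ and $|x|\gtrsim|y|+t$.
\end{proof}

The next lemma is the only place where Theorem~\ref{A} uses convexity or pseudoconvexity.

\begin{lemma}\label{weight}
Let $D$ be as in Theorem~\ref{A}. There is $K>2$ such that for each small $\e$ there are a pseudoconvex open set $\Omega$ with $U_{2\e}\subset\Omega\Subset U_{K\e}$, and a smooth function $\rho\approx\varrho$ near $\ov\Omega$, for which $\Theta=\LL(-\log\rho)$ satisfies
\begin{equation}\label{Theta}
\Theta(v)\ge\frac{|\pd\rho(v)|^2}{2\rho^2},\qquad
\Theta(v)\gtrsim\frac{|v|^2}{\varrho}+\frac{|\pd r(v)|^2}{\varrho^{1+\alpha}}.
\end{equation}
\end{lemma}

\begin{proof}
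In the strongly pseudoconvex case, let $r'$ be a mollification of $r$ with $\|r'-r\|_{C^1}\le\e$. Take $\Omega=\{r'<3\e\}$ and $\rho=5\e-r'$. Then $\Theta=\LL r'/\rho+|\pd r'|^2/\rho^2$, and \eqref{Theta} follows.

Now assume \eqref{slc}. Choose $t\approx\e$ with $U_{2\e}\subset\{d<t/2\}$. Remove from $\cc^n$ the hyperplanes $\{z:\ell_p(p-z)+t=0\}$, $p\in\pd D$. Their union is closed. It misses $\{d<t/2\}$ by Lemma~\ref{sector}, and it contains every point $p+t\nu_p$, hence all of $\{d=t\}$. Let $\Omega$ be the component of the complement that contains $D$. It is pseudoconvex, and $U_{2\e}\subset\Omega\subset\{d<t\}$.

On $\{d<2t\}\cap\{|z-p|<c_0/2\}$ define
\[
\Phi=\ell_p(p-z)+4t,\qquad
u_p=-\RE\Phi^{1/2}+c\bigl(|\Phi^{1/4}|^2+|(z-p)\Phi^{-1/4}|^2\bigr).
\]
Lemma~\ref{sector}, applied at a nearest point of $\ov D$, gives $|\arg\Phi|\le2\pi/3$ and $|\Phi|\gtrsim\varrho+|z-p|^2$. So for small $c$,
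\[
-u_p\approx|\Phi|^{1/2},\qquad
\LL u_p(v)\gtrsim|\Phi|^{-3/2}|\ell_p(v)|^2+|\Phi|^{-1/2}|v|^2 .
\]
Indeed, the derivative of $(z-p)\Phi^{-1/4}$ in the direction $v$ is $\Phi^{-1/4}v+O(|\Phi|^{-3/4}|\ell_p(v)|)$, and the error is controlled by the derivative of $\Phi^{1/4}$. Also $|\pd r(v)|\lesssim|\ell_p(v)|+|\Phi|^{\alpha/2}|v|$. Therefore, wherever $|\Phi|\approx\varrho$,
\begin{equation}\label{up}
\LL u_p(v)\gtrsim\varrho^{1/2}\bigl(|v|^2/\varrho+|\pd r(v)|^2/\varrho^{1+\alpha}\bigr).
\end{equation}

Let $u_0=c'(|z|^2-C)$ be negative near $\ov D$, with $c'$ so small that $u_0$ exceeds each $u_p$ by a fixed amount near $|z-p|=c_0/2$. Let $u$ be a regularized maximum, with tolerance $\e$, of $u_0$ and the $u_p$, where $p$ runs over a finite $\e$-dense subset of $\pd D$. Then $u$ is smooth. Using a nearly closest $p$, we see that $-u\approx\varrho^{1/2}$. Consequently $u_p$ contributes to the maximum only where $|\Phi|\approx\varrho$, and $u_0$ only where $\varrho\approx1$. Thus $u$ satisfies \eqref{up}. Take $\rho=u^2$, for which $\Theta=2\LL u/|u|+2|\pd u|^2/u^2$.
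\end{proof}

\section{Homotopy formulas}\label{S3}

In this section we prove Theorem~\ref{A}. Write $X^s_2=W^s$ and $X^s_\infty=\Lambda^s$; from now on $p\in\{2,\infty\}$ when it is an exponent. We use three facts about bounded Lipschitz domains.

First, Rychkov \cite{R} constructed one extension operator $E$ that is bounded on all $X^s_p$. We cut it off so that $E\var$ is supported near $\ov D$.

Second, if $m\ge0$ is an integer, $m>s$ and $u\in C^\infty(D)$, then
\begin{equation}\label{HL}
\|u\|_{X^s_p}\lesssim\sum_{k\le m}\|\delta^{m-s}\nabla^ku\|_{L^p(D)}.
\end{equation}
This is \cite[Proposition 5.3(ii)]{Y2} together with a partition of unity.

Third, the reverse of \eqref{HL} holds when $u$ is harmonic. To see this, let $g\in X_p^{s-m}(\cc^n)$ extend a derivative of $u$ of order at most $m$. Let $\eta_j$ be a radial mollifier of radius $2^{-j}$. Since $s-m<0$, the sequence $2^{j(s-m)}\|g*\eta_j\|_{L^p}$ is in $\ell^p$. Moreover $g=g*\eta_j$ at points of $D$ where $\delta>2^{-j}$.

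\subsection{Localized $L^2$ estimates}

For $a\in\cc^n$ and $\theta>0$, put
\[
Q_a=(\varrho+|z-a|^2)^{1+\alpha}+|r_a\cdot(z-a)|^2,\qquad
w_a=\Bigl(\frac{\e^{1+\alpha}}{Q_a}\Bigr)^{n+1},\qquad
W_\theta=e^{(\varrho/\e)^\theta}.
\]
On the set $\{Q_a\le t^{1+\alpha}\}$ we have $|r|\le t$, $|z-a|\le t^{1/2}$ and $|r_a\cdot(z-a)|\le t^{(1+\alpha)/2}$. By Fubini's theorem its volume is $O(t^{n+(1+\alpha)/2})$. Hence
\begin{equation}\label{vol}
\int w_a^2\lesssim V:=\e^{n+(1+\alpha)/2}.
\end{equation}

\begin{lemma}\label{L2}
Let $0<\theta'<\theta\le\frac15$. There are linear operators $T,\Pi_0$ on forms in $L^2(\Omega)$ such that
\[
h=\db Th+T\db h+\Pi_0h\qquad\text{whenever }h,\db h\in L^2(\Omega).
\]
Here $\Pi_0h$ is holomorphic, and it is zero if $h$ has positive degree. For $w=1$ and for every $w=w_a$,
\[
\e^{-1/2}\|W_{\theta'}wTh\|_{L^2(\Omega)}+\|W_{\theta'}w\Pi_0h\|_{L^2(\Omega)}\lesssim\|W_\theta wh\|_{L^2(\Omega)}.
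\]
\end{lemma}

\begin{proof}
Fix $\theta'<\theta''<\theta$ and let $\phi=-A(\rho/\e)^{\theta''}$. By \eqref{Theta},
\[
\LL\phi=A\theta''(\rho/\e)^{\theta''}\bigl(\Theta-\theta''|\pd\rho|^2/\rho^2\bigr)\ge cA\Theta.
\]
Let $\Pi$ be the orthogonal projection onto $\ker\db$ in $L^2(\Omega,e^{-\phi})$, and let $\Pi_0$ be its part in degree zero. In positive degree, let $Th$ be the solution of $\db u=\Pi h$ orthogonal to $\ker\db$. Then $T\db h=h-\Pi h$, which gives the identity.

Replace $\varrho$ by $\rho$ in $Q_a$ and $w_a$; this changes them by bounded factors. Let $\psi=2\log w+j\log\rho$ with $j\in\{0,1\}$. We claim that
\begin{equation}\label{psi}
|\pd\psi|^2\le C\Theta,\qquad\LL\psi\ge-C\Theta .
\end{equation}
Put $F=\rho+|z-a|^2$. Since $\LL\rho=|\pd\rho|^2/\rho-\rho\Theta\le\rho\Theta$, \eqref{Theta} gives $|\pd F|^2\lesssim F^2\Theta$ and $\LL F\le CF\Theta$. It also gives
\[
|r_a\cdot v|^2\lesssim|\pd r(v)|^2+|z-a|^{2\alpha}|v|^2\lesssim F^{1+\alpha}\Theta(v).
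\]
Thus $|\pd Q_a|^2\lesssim Q_a^2\Theta$ and $\LL Q_a\le CQ_a\Theta$, and \eqref{psi} follows. Fix $A$, independently of $a$ and $\e$, so large that $\chi=\phi+\psi$ satisfies $\LL\chi\ge4|\pd\psi|^2+\Theta$.

We use H\"ormander's theorem in the form \cite[Chapter VIII, Theorem 6.1]{Dem}. It says that if $g$ is orthogonal to $\ker\db$ in $L^2(e^{-\chi})$, then
\[
\int|g|^2e^{-\chi}\le\int|\db g|_\chi^2e^{-\chi},
\]
where $|\cdot|_\chi$ is the pointwise norm dual to $(\sum'_J\sum_{j,k}\chi_{z_j\bar z_k}f_{jJ}\ov{f_{kJ}})^{1/2}$. By the choice of $A$,
\[
|\db\psi\wedge u|_\chi\le\tfrac12|u|,\qquad|f|_\chi\lesssim\rho^{1/2}|f|.
\]
Let $\|\cdot\|_\psi$ be the norm of $L^2(e^{\psi-\phi})$. If $u\perp\ker\db$ in $L^2(e^{-\phi})$, then $e^\psi u\perp\ker\db$ in $L^2(e^{-\chi})$, and its norm there is $\|u\|_\psi$.

Take $u=h-\Pi h$. Project $e^\psi u=e^\psi h-e^\psi\Pi h$ onto $(\ker\db)^\perp$ in $L^2(e^{-\chi})$, and apply H\"ormander's theorem to the last term. This gives $\|u\|_\psi\le\|h\|_\psi+\frac12\|\Pi h\|_\psi$, so $\|\Pi h\|_\psi\le4\|h\|_\psi$.

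Next take $u=Th$ and $j=0$. Since $\db(e^\psi u)=e^\psi(\Pi h+\db\psi\wedge u)$,
\[
\|u\|_\psi\le C\|\rho^{1/2}\Pi h\|_\psi+\tfrac12\|u\|_\psi .
\]
The bound for $\Pi$ with $j=1$ now yields $\|Th\|_\psi\lesssim\|\rho^{1/2}h\|_\psi$. Finally, $W_{\theta'}^2\lesssim e^{-\phi}$ and $\rho e^{-\phi}\lesssim\e W_\theta^2$.
\end{proof}

\subsection{A homotopy formula at one scale}

Fix an integer $m\ge0$. For a form $h$ on an open set, define the following norms, taken over that set:
\begin{align*}
N_2^\theta(h)&=\sum_{k\le m}\e^k\|W_\theta\nabla^kh\|_{L^2},\\
N_\infty^\theta(h)&=\e^\beta\sum_{k\le m}\e^k\|W_\theta\nabla^kh\|_{L^\infty}+V^{-1/2}\sup_a\|W_\theta w_ah\|_{L^2}.
\end{align*}
Changing $\e$ by a bounded factor costs only a constant, provided that $\theta$ is decreased at the same time.

\begin{prop}\label{scale}
Let $0<\theta'<\theta\le\frac15$. There are linear operators $\TT_\e,\PP_\e$, independent of $m$, from smooth forms on $U_{K\e}$ to smooth forms on $U_\e$, such that
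\[
h=\db\TT_\e h+\TT_\e\db h+\PP_\e h\quad\text{on }U_\e,\qquad
\e^{-1/2}N_p^{\theta'}(\TT_\e h)+N_p^{\theta'}(\PP_\e h)\lesssim N_p^\theta(h).
\]
Here $\PP_\e h$ is holomorphic, and it is zero if $h$ has positive degree.
\end{prop}

\begin{proof}
Put $\sigma=\e^{1/(1+\alpha)}$, so that $\e\le\sigma\le\e^{1/2}$. Consider the ellipsoids
\[
P(z)=\{v:|v|^2/\sigma^2+|r_z\cdot v|^2/\e^2<1\}.
\]
Their volume is $\gtrsim\e^2\sigma^{2n-2}=\e^{2\beta}V$. Because $\sigma^\alpha=\e/\sigma$, the sets $P(z)$ and $P(z')$ are comparable when $|z-z'|\lesssim\sigma$. For $v\in bP(z)$ with $b\lesssim1$ we have $|r(z+v)-r(z)|\lesssim b\e$ and
\[
|r_a\cdot v|\lesssim\e+|z-a|^\alpha\sigma\lesssim Q_a(z)^{1/2}.
\]
So $\varrho$, $W_\theta$ and $w_a$ vary by bounded factors on $z+CP(z)$.

Let $G$ be the fundamental solution of $\db\db^*+\db^*\db$, multiplied by a cutoff that equals $1$ near $0$ and is supported in the unit ball. Put $\NN^0=\db^*G*$. Then $\MM^0=I-\db\NN^0-\NN^0\db$ is convolution with a test function.

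Choose a partition of unity $\{\chi_\nu\}$ subordinate to boundedly overlapping balls $B(z_\nu,\sigma)$, with $|\nabla\chi_\nu|\lesssim1/\sigma$. Let $b>0$ be small and fixed. Transport $\NN^0,\MM^0$ by a complex linear map of the unit ball onto $bP(z_\nu)$, obtaining $\NN_\nu,\MM_\nu$. The operator $\NN_\nu$ consists of convolutions followed by contractions with vectors of length at most $\sigma$. Hence
\[
|\MM_\nu h|+\sigma^{-1}|\NN_\nu h|\lesssim k_\nu*|h|,
\]
where $k_\nu(v)\,dv$ is the image of $|v|^{1-2n}1_{|v|<1}\,dv$ under that map. Set
\[
\NN=\sum\chi_\nu\NN_\nu,\qquad
\MM=I-\db\NN-\NN\db=\sum\bigl(\chi_\nu\MM_\nu-\db\chi_\nu\wedge\NN_\nu\bigr).
\]
Then $\MM$ commutes with $\db$. Both $\MM$ and $\sigma^{-1}\NN$ are bounded in all the weighted $L^2$ and $L^\infty$ norms above. In coordinates in which $P(z)$ is the unit ball, Young's inequality shows that $\MM$ locally lowers the reciprocal of the Lebesgue exponent by $1/(2n+2)$. So $\MM^{n+1}$ locally maps $L^2$ to $L^\infty$.

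Let $\NN_*,\MM_*$ be the transports of $\NN^0,\MM^0$ to the ball of radius $b\e$, and put
\[
\mathcal R=\MM_*\MM^{n+1},\qquad
\mathcal J=\NN_*+\MM_*\NN(I+\MM+\dots+\MM^n).
\]
Then $\db\mathcal J+\mathcal J\db=I-\mathcal R$. For small $b$, the values of $\mathcal Rg$ and $\mathcal Jg$ on $U_\e$ depend only on $g|_{U_{2\e}}$. Derivatives commute with $\NN_*$, and each derivative of $\MM_*$ costs $\e^{-1}$. Therefore $N_p^\theta(\mathcal Jh)\lesssim\sigma N_p^\theta(h)$, each $\e^k\nabla^k\mathcal R$ is bounded in the weighted $L^2$ norms, and
\begin{equation}\label{mean}
\e^k|\nabla^k\mathcal Rg(z)|\lesssim\e^{-\beta}V^{-1/2}\|g\|_{L^2(\Omega\cap(z+CP(z)))},\qquad z\in U_\e.
\end{equation}

Take $T,\Pi_0$ from Lemma~\ref{L2}, with $\theta'$ replaced by some $\theta_1\in(\theta',\theta)$. Define
\[
\TT_\e=\mathcal J+\mathcal RT,\qquad\PP_\e=\mathcal R\Pi_0.
\]
The identity and the $L^2$ bounds follow at once. For the sup norms, use \eqref{mean} and Lemma~\ref{L2} with $a=z$. On $z+CP(z)$ we have $w_z\gtrsim(\e/\varrho(z))^{2n+2}$, and hence $W_{\theta_1}w_z\gtrsim W_{\theta'}(z)$.
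\end{proof}

\subsection{Approximation of harmonic forms}

Let $\e_j=\e_0K^{-j}$ with $\e_0$ small. We call a form harmonic if its coefficients are.

\begin{lemma}\label{approx}
There are linear maps $S_j$, $j\ge0$, from smooth forms on $D$ to smooth forms on $U_{K^2\e_j}$, such that $S_jh\to h$ in $C^\infty(D)$ and the following holds. Put $S_{-1}=0$ and $C_j=\db S_j-S_j\db$. If $h\in X^s_p$ is harmonic, then the sequence
\[
\e_j^{-s}\bigl\{N_p^{1/5}(S_jh-S_{j-1}h)+N_p^{1/5}(C_jh)\bigr\}
\]
has $\ell^p$ norm $\lesssim\|h\|_{X^s_p}$. The norms are taken over $U_{K^2\e_j}$ with $\e=\e_j$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth compactly supported real vector field with $Yr<-2$ on $\pd D$. For small fixed $\tau_0>0$ and all $\tau\ge0$, put
\[
z_\tau=z+b(\tau)Y(z),\qquad b(\tau)=\frac{\tau\tau_0}{\tau_0+\tau}.
\]
The map $z\mapsto z_\tau$ is a diffeomorphism with Jacobian $\approx1$. Let $\e=\e_j$ and $L=4K^2$. If $z\in U_{K^2\e}$ and $\tau\ge L\e$, then
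\begin{equation}\label{depth}
z_\tau\in D,\qquad\delta(z_\tau)\approx\varrho(z)+b(\tau).
\end{equation}
By \cite[Chapter VI, \S3.2]{S} there is a function $\xi$ on $[1,\infty)$ with $|\xi(t)|\le Ce^{-ct^{1/4}}$, $\int\xi=1$, and $\int t^k\xi=0$ for all $k\ge1$. Define, coefficient by coefficient,
\[
S_jh(z)=\int_1^\infty\xi(t)\,h(z_{Lt\e})\,dt .
\]
The convergence is clear, and the term $j=0$ is bounded by interior estimates.

Let $j\ge1$, and let $F$ be $S_jh-S_{j-1}h$ or $C_jh$. The first is an integral against the difference of two dilates of $\xi$. In the second, the chain rule produces one derivative of $h$ and a factor $b(Lt\e)$, from which we extract $t\e$. So each coefficient of $\e^k\nabla^kF(z)$ is a finite sum of terms
\[
I=\e^{k'}\int_L^\infty\Xi(t)\,G(t\e)\,dt,\qquad G(\tau)=c(z,\tau)\,(\pd^\gamma h)(z_\tau),\qquad|\gamma|\le k'\le k+1.
\]
Here all moments of $\Xi$ vanish, including the integral, and $|\Xi(t)|\le Ce^{-ct^{1/4}}$. The factor $c(z,\tau)$ is bounded and holomorphic in $\RE\tau>-\tau_0/2$.

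Fix a positive integer $l_0>s$, and put
\[
\Gamma(x)=\delta(x)^{l_0+k'-s}\sum_{i\le l_0+k'}\ \sup_{B(x,\delta(x)/2)}|\nabla^ih|.
\]
The reverse of \eqref{HL} and the mean value property give $\|\Gamma\|_{L^p(D)}\lesssim\|h\|_{X^s_p}$. Since $h$ is harmonic, $G^{(l_0)}$ extends holomorphically to a disc of radius $c\,\delta(z_\tau)$ about $\tau$. There it is $O(\delta(z_\tau)^{s-k'-l_0}\Gamma(z_\tau))$. Cauchy's estimates and \eqref{depth} give
\[
|G^{(l)}(\tau)|\le C^l\,l!\,\varrho(z)^{s-k'-l}\,\Gamma(z_\tau),\qquad l\ge l_0.
\]
Subtract from $G$ its Taylor polynomial of degree $l-1$ at $L\e$, and use the integral form of the remainder. We obtain
\[
|I|\le\e^s(Cl^4)^l(\e/\varrho)^{l-s}\int_L^\infty e^{-ct^{1/4}}\Gamma(z_{t\e})\,dt .
\]
Choose $l=\max\{l_0,\lfloor c(\varrho/\e)^{1/4}\rfloor\}$ with $c$ small. Then
\[
W_{1/5}|I|\lesssim\e^se^{-c(\varrho/\e)^{1/4}}\int_L^\infty e^{-ct^{1/4}}\Gamma(z_{t\e})\,dt .
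\]
Together with \eqref{vol}, this proves the case $p=\infty$.

For $p=2$, apply Cauchy--Schwarz in $t$ and substitute $x=z_{t\e}$. By \eqref{depth}, $\e\lesssim\delta(x)\lesssim\varrho(z)+t\e$. Hence
\[
\e^{-2s}\|W_{1/5}I\|_{L^2}^2\lesssim\int_{D\cap\{\delta\ge c\e\}}e^{-c(\delta/\e)^{1/4}}\,\Gamma^2 .
\]
The sum of the right sides over $\e=\e_j$ is $O(\|\Gamma\|_{L^2}^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Let $B$ be the Bochner--Martinelli operator, that is, $\db^*$ applied to the Newton potential. It satisfies $\db B+B\db=I$ on compactly supported forms and locally gains one derivative in $X^s_p$. On $D$,
\begin{equation}\label{BM}
\var=\db BE\var+BE\db\var+h,\qquad h=B[\db,E]\var .
\end{equation}
Since $[\db,E]\var$ vanishes on $D$, the form $h$ is harmonic there. The map $\var\mapsto h$ is bounded on $X^s_p$, and by \eqref{BM} it commutes with $\db$.

The maps $S_j$ do not commute with $\db$, so we correct them. Let $\TT'$ be given by Proposition~\ref{scale} for $(\theta,\theta')=(\frac15,\frac16)$, and set
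\[
\widetilde S_j=S_j-\TT'_{K\e_j}C_j\quad\text{on }U_{K\e_j},\qquad\widetilde S_{-1}=0,\qquad\Delta_j=\widetilde S_j-\widetilde S_{j-1}.
\]
The form $C_jh$ has positive degree, and $\db C_j=-C_j\db$. Therefore
\[
\db\widetilde S_j-\widetilde S_j\db=C_j-(\db\TT'+\TT'\db)C_j=0.
\]
By Lemma~\ref{approx} and Proposition~\ref{scale}, $\e_j^{-s}N_p^{1/7}(\Delta_jh)$ is in $\ell^p$. Also $\sum\Delta_jh=h$ in $C^\infty(D)$, since the weights $W_\theta$ force $\TT'C_jh\to0$ on compact sets.

Now take $\TT,\PP$ for $(\theta,\theta')=(\frac17,\frac18)$, and define
\[
H_q\var=BE\var+\sum_j\TT_{\e_j}\Delta_jh\quad(q\ge1),\qquad H_0\var=\sum_j\PP_{\e_j}\Delta_jh .
\]
These series converge in $C^\infty(D)$. Summing the identities of Proposition~\ref{scale} and using \eqref{BM} gives the homotopy formulas.

Let $t=s+\frac12$ if $p=2$, and $t=s+\frac12-\beta$ if $p=\infty$. Take $m>t$. On $D$,
\[
\delta^{m-t}\sum_{k\le m}|\nabla^k\TT_{\e_j}\Delta_jh|\le(\delta/\e_j)^{m-t}e^{-c(\delta/\e_j)^{1/8}}a_j,
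\]
where the sequence $\|a_j\|_{L^p}$ has $\ell^p$ norm $\lesssim\|\var\|_{X^s_p}$. The factors multiplying $a_j$ have uniformly bounded sum over $j$. So the series for $H_q$ is bounded in $X^t_p$, by \eqref{HL}. The same argument with $t$ lowered by $\frac12$ applies to $H_0$. \qed

\section{Forms of degree $n-1$}\label{S4}

We prove Theorem~\ref{B}. Instead of one complex hyperplane through each exterior point, we use several. Let $0<d=d(\zeta)<d_0$ with $d_0$ small, and let $\zeta_*\in\pd D$ be a nearest point to $\zeta$. Define a compact set of unit covectors by
\[
A(\zeta)=\begin{cases}
\{\ell_p:p\in\pd D,\ |\ell_p(p-\zeta_*)|\le d/4\}&\text{in case (a)},\\
\{\ell:|\ell|=1,\ \RE\ell(\zeta-x)\ge d/2\text{ for all }x\in D\}&\text{in case (b)}.
\end{cases}
\]
For $z\in D$, put $w=\zeta-z$ and $\Psi=\Psi(\zeta,z)=\max_{\ell\in A(\zeta)}|\ell(w)|$. Then
\begin{equation}\label{Psi}
d+\delta(z)+|w|^2\lesssim\Psi\le|w|.
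\end{equation}
In case (a), each $p$ above has $|p-\zeta_*|\lesssim d^{1/2}$, so $\ell_p(w)=\ell_p(p-z)+d\cdot e$ with $|e-1|\le\frac12$. Lemma~\ref{sector} gives \eqref{Psi}, and also $|\arg\ell_p(w)|\le2\pi/3$ for $|w|\le c_0/2$. In case (b), $d$ is $C^1$ off $\ov D$ with differential $\RE\ell^\zeta$, where $\ell^\zeta\in A(\zeta)$ supports $D$ at $\zeta_*$. Strong convexity applied to $\ell^\zeta$ gives \eqref{Psi}.

Choose in $A(\zeta)$ a basis $\ell_1,\dots,\ell_N$ of its span with maximal Gram determinant. All choices can be made measurably in $\zeta$. By Cramer's rule, $\Psi\le N\max_i|\ell_i(w)|$. With $\psi(x)=\exp(1-\sqrt{1+x})$, define
\[
G_i(x)=-\int_0^\infty\psi'(tx_i)\prod_{j\ne i}\psi(tx_j)\,dt,\qquad|\arg x_1|,\dots,|\arg x_N|<3\pi/4.
\]
These functions are holomorphic and homogeneous of degree $-1$, and $\sum x_iG_i=1$. Moreover,
\[
|\nabla^kG_i(x)|\lesssim\int_0^\infty t^ke^{-c\sqrt{t|x|}}\,dt\lesssim|x|^{-1-k}.
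\]
Put $g=\sum_iG_i(\ell_1(w),\dots,\ell_N(w))\,\ell_i$. In case (a) with $|w|>c_0/4$, the ratios $\ell_i(w)/\ell_1(w)$ are close to $1$, and we read $G_i(x)$ as $x_1^{-1}G_i(x/x_1)$. By homogeneity the two definitions agree for $c_0/4<|w|<c_0/2$. Thus $g$ is holomorphic in $z\in D$, with $g\cdot w=1$ and $|\nabla_z^kg|\lesssim\Psi^{-1-k}$.

Let $\iota_v$ be contraction with $\sum v_j\pd/\pd\bar z_j$, and let $d\bar z=d\bar z_1\wedge\dots\wedge d\bar z_n$. We have
\[
\db_z(\iota_{\bar w}\iota_gd\bar z)=(1-n)\iota_gd\bar z,\qquad
\db_z|w|^2\wedge\iota_{\bar w}\iota_gd\bar z=\iota_{\bar w}d\bar z-|w|^2\iota_gd\bar z.
\]
So the form $k_\zeta=|w|^{2-2n}\iota_{\bar w}\iota_gd\bar z$ satisfies
\begin{equation}\label{kernel}
\db_zk_\zeta=(1-n)|w|^{-2n}\iota_{\bar w}d\bar z,\qquad|\nabla_z^kk_\zeta|\lesssim|w|^{3-2n}\Psi^{-1-k}.
\end{equation}
Up to a constant, $\db_zk_\zeta$ is the kernel of $B$ on $(0,n)$-forms.

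\begin{lemma}\label{area}
There is $\mu>0$ such that for $z\in D$ and $0<\e\le t$, the set $Z=\{\zeta:\e\le d(\zeta)\le2\e,\ \Psi(\zeta,z)\le t\}$ satisfies
\[
\int_Z|\zeta-z|^{3-2n}\,dV(\zeta)\lesssim\e\,t^{3/2}(t/\e)^\mu .
\]
\end{lemma}

\begin{proof}
In case (b) put $\alpha=1$. Take $\mu=10/\alpha$. The integral is bounded by a constant, so we may assume that $\e$ is small and $t<\e^{1-\alpha/4}$. By \eqref{Psi}, $Z$ lies within $Ct^{1/2}$ of $z$. Choose unitary coordinates in which $D$ lies locally below a Lipschitz graph in the direction $\RE\zeta_n$. In case (a), take this direction to be the normal at a boundary point nearest to $z$.

It suffices to cover each slice of $Z$ with fixed $\zeta'=(\zeta_1,\dots,\zeta_{n-1})$ by $O(t/\e)$ discs of radius $O(t)$. Indeed, each disc meets $Z$ in area $O(\e t)$, and $\int_{|w'|\lesssim t^{1/2}}|w'|^{3-2n}\lesssim t^{1/2}$.

Put $\vartheta=\e/(20t)$. We first show that for $\zeta\in Z$,
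\begin{equation}\label{flat}
\delta(\zeta+\lambda w)\lesssim\e\qquad\text{whenever }\lambda\in\cc,\ |\lambda|\le\vartheta.
\end{equation}
Fix $u\in\cc$ with $|u|=1$, and let $0\le s\le\vartheta$.

In case (a), define a real $C^1$ function $y$ by $y(0)=0$ and $p(s)=\zeta_*+suw+y(s)\nu_{\zeta_*}\in\pd D$. Differentiation gives $|y'|\le2|\ell_{p(s)}(w)|$. As long as $|\ell_{p(s)}(p(s)-\zeta_*)|\le d/4$, we have $|\ell_{p(s)}(w)|\le t$. It follows that $|y|\le2st$ and $|\ell_{p(s)}(p(s)-\zeta_*)|\le3st<d/4$. By continuity this persists up to $s=\vartheta$.

In case (b), let $y(s)=d(\zeta+suw)$ and $\ell^s=\ell^{\zeta+suw}$. Then $y'=\RE\ell^s(uw)$, and $\RE\ell^s(\zeta-x)\ge y-sy'$ for $x\in D$. As long as $y-sy'\ge d/2$, we have $\ell^s\in A(\zeta)$. It follows that $|y'|\le t$ and $y-sy'\ge d-2st>d/2$. Again this persists. So \eqref{flat} holds in both cases.

Now let $\zeta$ and $\tilde\zeta=\zeta+be_n$ lie in $Z$. The two points supplied by \eqref{flat} differ by $(1+\lambda)be_n$.

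In case (a), $\nabla r$ oscillates by $O(t^{\alpha/2})$ on the region considered. Hence
\[
|\RE((1+\lambda)b)|\lesssim\e+t^{\alpha/2}|b|,\qquad|\lambda|\le\vartheta,
\]
and so $\vartheta|b|\lesssim\e+t^{\alpha/2}|b|$. Since $t^{\alpha/2}\le\e^{3\alpha/8}$ and $\vartheta\gtrsim\e^{\alpha/4}$, the last term is absorbed. Thus $|b|\lesssim t$, and one disc suffices.

In case (b), the numbers $\ell^\zeta(e_n)$ and $\ell^{\tilde\zeta}(e_n)$ have modulus $\approx1$. Let $v,\tilde v$ be their normalizations to modulus one. By \eqref{flat}, $\RE\ell^\zeta((1+\lambda)be_n+\lambda w)\le C\e$, while $|\lambda\ell^\zeta(w)|\le\e$. Maximizing in $\lambda$, and then exchanging the two points, gives
\[
\RE(bv)+\vartheta|b|\le C\e,\qquad-\RE(b\tilde v)+\vartheta|b|\le C\e.
\]
If $|v-\tilde v|\le\vartheta$, adding these yields $|b|\lesssim t$. So we sort the points of the slice into $O(1/\vartheta)$ classes according to $v$.
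\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f\in\Lambda^a(\cc^n)$, $a>\mu$, vanish on $D$ and be supported in $\{d<d_0\}$. Then $|f|\lesssim d^a$ by \cite[Proposition 5.3(i)]{Y2}. Put $\mathcal Kf=c_n\int f(\zeta)k_\zeta\,dV(\zeta)$. By \eqref{kernel}, the constant can be chosen so that $\db\mathcal Kf=B(f\,d\bar z)$ on $D$.

Let $k\le m$ with $m>a+\frac32$. Summing over dyadic $\e$ and $t$, \eqref{Psi} and Lemma~\ref{area} give
\[
|\nabla^k\mathcal Kf(z)|\lesssim\sum_{t\gtrsim\delta(z)}\ \sum_{\e\le t}\e^a\,t^{-1-m}\,\e\,t^{3/2}(t/\e)^\mu\lesssim\delta(z)^{a+3/2-m}.
\]
Hence $\mathcal Kf\in\Lambda^{a+3/2}$ by \eqref{HL}.

For $\var\in\Lambda^s$ of type $(0,n-1)$, write $[\db,E]\var=f\,d\bar z$. Then $f\in\Lambda^{s-1}$ and $f$ vanishes on $D$. Fix a positive integer $l>\mu+1-s_0$. By Shi--Yao \cite[Proposition 1.7]{SY}, $f=\sum_{|\gamma|\le l}\pd^\gamma f_\gamma$, where $f_\gamma\in\Lambda^{s-1+l}$ vanishes on $D$ and depends linearly and boundedly on $f$. The decomposition does not depend on $s$. A cutoff and the Leibniz rule put the supports in $\{d<d_0\}$. Define
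\[
H_{n-1}\var=BE\var+\sum_{|\gamma|\le l}\pd^\gamma\mathcal Kf_\gamma,\qquad H_n=BE.
\]
These operators gain at least half a derivative. Since $B$ commutes with derivatives, \eqref{htf} follows from \eqref{BM}.
\end{proof}

\section{Below $C^{1,1}$: a counterexample}\label{S5}

We prove Theorem~\ref{C}. The domain is a ball perturbed so that, in logarithmic coordinates, it resembles a cone at a sequence of scales. Many monomials are large on disjoint parts of the cone, and all of them have modulus one at its vertex.

\subsection{The domain}

Choose $\sigma_k\downarrow0$ with $\sigma_1$ small. Put $\kappa_k=\omega(\sigma_k)$, and require $\sigma_{k+1}\le\sigma_k/4$ and $\kappa_{k+1}\le\sigma_k/2$. Let $b(0)=0$, and let $b'$ be continuous, equal to $\kappa_k$ on $[\sigma_k,\sigma_{k-1}/2]$, and linear on $[\sigma_k/2,\sigma_k]$. Here $\sigma_0=\infty$. Then $b$ is convex. By the concavity of $\omega$, the gradient of $b(|y|)$ has modulus of continuity $O(\omega)$. For $k\ge2$,
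\begin{equation}\label{b}
b(t)\ge\kappa_k(t-\sigma_k)\quad(t\ge0),\qquad b(t)\le\kappa_kt\quad(0\le t\le\kappa_k).
\end{equation}

Put $\tau=\frac1n\sum\log|z_j|$ and $y_j=\log|z_j|-\tau$. Then $y$ lies in the hyperplane $\mathcal V=\{\sum y_j=0\}$ of $\rr^n$. Let $\chi\ge0$ be a smooth function on $\mathcal V$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Cutoff functions of $y$ are extended by zero to the coordinate hyperplanes. Define
\[
g(y)=\chi(y)b(|y|),\qquad r=|z|^2e^{2g(y)}-n,\qquad D=\{r<0\}.
\]
We have $|g|+|\nabla g|\lesssim\kappa_1$ and $\nabla^2g\ge-C\kappa_1I$. Also $r+n$ is homogeneous of degree two. So for small $\kappa_1$ the real Hessian of $r$ is at least $I$ in the sense of distributions. Thus $D$ is a bounded strongly convex Reinhardt domain with the required regularity, and it satisfies \eqref{slc}. Where $|y|\le1$, its boundary is given by
\begin{equation}\label{bd}
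-\tau=b(|y|)+\tfrac12\log\Bigl(\tfrac1n\sum e^{2y_j}\Bigr),\qquad\text{so}\qquad0\le-\tau-b(|y|)\le C_1|y|^2
\end{equation}
for some $C_1\ge1$.

\subsection{The data}

Fix a large $k$ and drop it from the notation. Let $\lambda$ be the least multiple of $n$ with $\lambda\kappa\sigma\ge1$, and put
\[
R=\kappa\lambda^{1/2},\qquad A=\log R,\qquad L=A\lambda^{1/2}.
\]
Then $R\approx(\omega(\sigma)/\sigma)^{1/2}\to\infty$ as $k\to\infty$, and $L\le\kappa\lambda$.

Let $\theta$ run over a maximal $(A/R)^{1/2}$-separated subset of the unit sphere of $\mathcal V$. It has $N\approx(R/A)^{(n-2)/2}$ elements. Choose $\xi_\theta\in\mathcal V\cap\mathbf Z^n$ within a bounded distance of $(\lambda\kappa+L)\theta$, and put
\[
a_\theta=(\lambda/n,\dots,\lambda/n)+\xi_\theta .
\]
These are distinct multi-indices of length $\lambda$, and $|z^{a_\theta}|=e^{\lambda\tau+\xi_\theta\cdot y}$. Define
\[
\var_k=\db\Bigl(\chi(Ly)\sum_\theta z^{a_\theta}\Bigr).
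\]
On its support, $1\le L|y|\le2$. At boundary points of that support, \eqref{b} and \eqref{bd} give
\[
\log|z^{a_\theta}|\le C-\lambda\kappa(|y|-\theta\cdot y)\le C-\frac{R}{2A}\Bigl|\theta-\frac y{|y|}\Bigr|^2 .
\]
By the separation, $\sum_\theta|z^{a_\theta}|\lesssim1$ there. Differentiating and using homogeneity, we get
\begin{equation}\label{data}
\sup_D|\nabla^m\var_k|\lesssim L\lambda^m\qquad(\lambda>m+1).
\end{equation}

\subsection{The solutions}

We claim that for large $k$,
\begin{equation}\label{lower}
\sup_D|u|\ge\tfrac12N^{1/2}\qquad\text{whenever }\db u=\var_k.
\end{equation}
We may assume that $\sup|u|\le N$. The difference $u-\chi(Ly)\sum z^{a_\theta}$ is holomorphic on $D$, so it is the sum of its power series. Hence the Fourier component of $u$ of index $a_\theta$, for the action of the torus, is $(\chi(Ly)+c_\theta)z^{a_\theta}$ with $c_\theta$ constant. Its modulus is at most $N$.

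Let $z$ tend to a boundary point with $y=t\theta$, where $t=L/(2C_1\lambda)\le\kappa$. There $\chi(Ly)=0$, because $Lt=A^2/(2C_1)>2$. By \eqref{b} and \eqref{bd},
\[
\log|z^{a_\theta}|\ge Lt-C_1\lambda t^2-C=\frac{A^2}{4C_1}-C.
\]
Since $N\le e^{nA}$, it follows that $|c_\theta|\le\frac12$ for large $k$. Now apply Bessel's inequality on the tori $\{|z_j|=e^\tau\}$, where $y=0$, and let $\tau\uparrow0$. This gives
\[
\sup|u|^2\ge\sum_\theta|1+c_\theta|^2\ge N/4,
\]
which is \eqref{lower}.

Given $s>0$, let $\var=\sum_{k\ge k_0}L_k^{-1}\lambda_k^{-s}\var_k$ with $k_0$ large. This form is $\db$-closed. It lies in $\Lambda^s$, by \eqref{data} and $\lambda_{k+1}\ge2\lambda_k$. Suppose that $\db u=\var$, where $u\in\Lambda^t$ with $t>0$, or $u\in L^\infty$ with $t=0$. The function
\[
u_k(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{ix}z)\,e^{-i\lambda_kx}\,dx
\]
solves $\db u_k=L_k^{-1}\lambda_k^{-s}\var_k$, and $\sup|u_k|\lesssim\lambda_k^{-t}$. By \eqref{lower},
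\begin{equation}\label{final}
N^{1/2}\lesssim A\,\lambda^{s+1/2-t}.
\end{equation}
For $n\ge3$ we have $N^{1/2}/A\to\infty$, so $t=s+\frac12$ is impossible. If $\omega$ is the power of exponent $\alpha$, then $R\approx\lambda^{(1-\alpha)/(2+2\alpha)}$ and $N=\lambda^{\beta_*+o(1)}$. So \eqref{final} proves (i).

Finally, let $H$ be a linear solution operator as in (ii). Average over the torus the conjugates of $H$ by rotations, applied to $\var_k$. By linearity, the result is a solution of the form
\[
u=\sum_\theta(\chi(Ly)+c_\theta)z^{a_\theta}.
\]
By \eqref{data}, $\|u\|_{\Lambda^t}\lesssim L\lambda^s$. Since $u$ is homogeneous of degree $\lambda$ under the circle action, $\sup|u|\lesssim L\lambda^{s-t}$. As before, either $\sup|u|>N$ or all $|c_\theta|\le\frac12$. In the second case $|u(1,\dots,1)|\ge N/2$. Thus $N\lesssim A\lambda^{s+1/2-t}$ in both cases, which proves (ii). \qed

\end{document}
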